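\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\pri}{pri}
\DeclareMathOperator{\win}{Win}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\addr}{addr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\nats}{\mathbb N}

\title{The Parallel Time and Space Complexity of\\ Parity Games with Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games are now known to be P-complete, but they can be parallelized on graphs of bounded treewidth. Fearnley and Schewe placed this case in NC$^2$, and Ganardi improved the bound to LogCFL. This left open whether the problem is LogCFL-complete, or whether it can be solved in logarithmic space. We show that it is hard for LogDCFL, so it is not in L unless L${}={}$LogDCFL. We also show that, given a tree decomposition of width~$k$, a game of size~$n$ can be solved in time polynomial in~$n$ while using $k^{O(1)}\log^{2+\varepsilon}n$ space. Hence the problem is not LogCFL-complete, or even NL-hard, unless NL${}\subseteq{}$SC. We give an exclusive-write parallel algorithm that runs in the optimal time $O(\log n)$. On owner-write machines, where logarithmic time characterizes LogDCFL, it runs in $O(\log n\log\log n)$ time, so the hardness result is tight up to a factor of $\log\log n$. In contrast, mean-payoff games and simple stochastic games are P-hard already for bounded pathwidth.
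\end{abstract}

\section{Introduction}

In a parity game, two players move a token around a finite directed graph, and the largest priority that recurs forever decides the winner. These games are the combinatorial core of model checking for the modal $\mu$-calculus~\cite{EJS}. A quasi-polynomial algorithm for them was found in 2017~\cite{CJKLS}, and the price search introduced by OpenAI in 2026 gives a polynomial time algorithm (see~\cite{Comin,LXF}). Since the games can evaluate Boolean circuits, they are P-complete. Fast parallel algorithms, and algorithms that use little memory, can therefore be expected only on restricted graphs.

Bounded treewidth is a natural restriction. The control flow graphs of structured programs have small treewidth~\cite{Thorup}, and checking a formula of size~$m$ on a system of treewidth~$k$ gives a game of treewidth at most $km$~\cite{Obd}.

Obdr\v{z}\'alek~\cite{Obd} solved parity games of bounded treewidth in polynomial time by dynamic programming. Fearnley and Schewe~\cite{FS} gave faster algorithms, and proved that the problem lies in NC$^2$. Ganardi~\cite{Ganardi} improved this to LogCFL, and obtained the same bound for bounded clique-width when an expression for the graph is given. For the smaller class of graphs of bounded tree-depth, Staniszewski~\cite{Stan} placed the problem in AC$^0$.

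The question with which Fearnley and Schewe ended, whether the problem is fixed parameter tractable, is answered by the general polynomial time algorithm. How far their parallelizability result can be improved has remained open. There are two obvious candidates for the answer. One is that the problem lies in L. This is true for a fixed number of priorities, because winning is then definable in monadic second order logic, and the logarithmic space version of Courcelle's theorem applies~\cite{EJT}. The other is that Ganardi's bound is tight. We are not aware of an earlier hardness result for any class believed to be larger than~L.

\subsection{Our contribution.}

We show that either answer would have unexpected consequences, and that the right comparison is with \emph{deterministic} context-free languages.

Our first result is a parallel algorithm (Theorem~\ref{thm:pram}). For fixed treewidth, it takes $O(\log n)$ time on a concurrent-read exclusive-write (CREW) machine, which is optimal. Membership in LogCFL gives $O(\log^2 n)$ in this model. On the weaker owner-write (CROW) machine, the algorithm takes $O(\log n\log\log n)$ time.

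Our second result is a sequential algorithm that runs in polynomial time and uses $k^{O(1)}\log^{2+\varepsilon}n$ space, when it is given a decomposition of width~$k$ (Theorem~\ref{thm:space}). The degree of the polynomial does not depend on~$k$. Thus games of bounded treewidth lie in SC. If they were LogCFL-complete, or even NL-hard, then directed reachability could be solved in polynomial time and polylogarithmic space.

Our third result is that the problem is LogDCFL-hard, already for decompositions whose bags have nine vertices (Theorem~\ref{thm:hard}). So it lies in L, or in NL, only if all of LogDCFL does. LogDCFL consists of the problems that take $O(\log n)$ time on a CROW machine~\cite{DR}. The first and third results therefore match up to a factor of $\log\log n$. We have not been able to remove this factor, so we do not claim completeness. The results do show that the two problems have the same space complexity up to $\log\log$ factors. The second result also comes within $\log^\varepsilon n$ of Cook's polynomial time, $O(\log^2 n)$ space bound for deterministic context-free languages~\cite{Cook}.

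Finally, we show that the parallelizability theorem of Fearnley and Schewe does not extend to the usual quantitative generalisations of parity games, unless NC${}={}$P. Mean-payoff games and simple stochastic games are P-hard on graphs of bounded pathwidth (Theorem~\ref{thm:mpg}).

\section{Preliminaries}

\subsection{Parity games}

A parity game $G=(V,V_0,V_1,E,\pri)$ consists of a finite directed graph without dead ends, a partition of its vertices between the players Even and Odd, and a priority function $\pri:V\to\nats$. The owner of the current vertex chooses the next edge. Even wins an infinite play if the largest priority that occurs infinitely often is even. A strategy is \emph{positional} if it always chooses the same edge at the same vertex. We write $G\restriction\sigma$ for the graph in which the choices of a positional strategy~$\sigma$ have been fixed.

\begin{thm}[\cite{EJ,Mos}]\label{thm:det}
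Every vertex is won by one of the players. Each player has one positional strategy that wins from all of the vertices won by that player.
\end{thm}

If a positional strategy $\sigma$ wins for Even from~$v$, then every closed walk that is reachable from~$v$ in $G\restriction\sigma$ has an even largest priority. The symmetric statement holds for Odd.

We use $n$ for the length of the input. Replacing each priority by twice its rank plus its parity takes logarithmic space and preserves the winner. So we assume that the priorities lie in $\{0,\dots,d\}$, where $d\ge2$ is even and $d=O(n)$.

The \emph{significance order} ranks priorities from the point of view of Even:
\[
\dots\prec5\prec3\prec1\prec-1\prec0\prec2\prec4\prec\cdots.
\]
The number $-1$ is included for convenience. A case distinction shows that
\begin{equation}\label{eq:mono}
a\preceq b\quad\text{implies}\quad\max(a,c)\preceq\max(b,c).
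\end{equation}
Throughout, $\max$ refers to the usual order on the integers.

\subsection{Treewidth}

A \emph{tree decomposition} assigns a bag $X_t\subseteq V$ to each node~$t$ of a tree. The two ends of every edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. As in~\cite{FS}, the \emph{width} is the size of the largest bag, which is one more than in the usual convention. The \emph{treewidth} is the least width of a decomposition, and the \emph{pathwidth} is the least width when the tree is a path. Components and neighbourhoods always refer to the underlying undirected graph. We write $N(C)$ for the set of vertices outside~$C$ that have a neighbour in~$C$.

We use two standard facts. For fixed~$k$, a logarithmic space machine can test whether the treewidth is at most~$k$, and if so compute a rooted binary decomposition of width $O(k)$ and depth $O(\log n)$~\cite{EJT}. Moreover, for every $W\subseteq V$, every decomposition has a bag~$X$ that \emph{halves}~$W$: each component of $G-X$ contains at most $|W|/2$ vertices of~$W$~\cite{RS}.

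We will also need small out-degrees. The following is a version of the modification used in~\cite[Section~7]{FS}.

\begin{lem}\label{lem:degree}
Given a game and a rooted binary decomposition of width~$k$, we can compute in logarithmic space a game of out-degree at most $k+2$, with a decomposition of width at most $4k$ on the same tree. It contains the original vertices, and they have the same winners.
\end{lem}
\begin{proof}
Assign each edge to one node whose bag contains both of its ends. For $v\in X_t$, create a copy~$v_t$, with the owner and priority of~$v$, if some edge leaving~$v$ is assigned to~$t$ or to a descendant of~$t$. The successors of~$v_t$ are the vertices~$u$ for which $(v,u)$ is assigned to~$t$, and the copies of~$v$ at the children of~$t$. The only successor of~$v$ is its topmost copy. Each original move has become a finite path that is controlled by the same player and has the same priority. For the new bag at~$t$, take $X_t$ and all copies at $t$ and at its children.
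\end{proof}

\subsection{Machines and complexity classes}

All reductions use logarithmic space. LogCFL and LogDCFL contain the problems that reduce to a context-free and to a deterministic context-free language, respectively. SC contains the problems that one algorithm solves in both polynomial time and polylogarithmic space. It is known that
\[
\mathrm{L}\subseteq\mathrm{LogDCFL}\subseteq\mathrm{LogCFL}\cap\mathrm{SC}
\qquad\text{and}\qquad
\mathrm{NL}\subseteq\mathrm{LogCFL}\subseteq\mathrm{NC}^2.
\]

A PRAM has polynomially many synchronous processors and memory cells. Each processor has a constant number of registers, words have $O(\log n)$ bits, and instructions are computable in logarithmic space. Many processors may read a cell at once. In a CREW PRAM, at most one processor writes to a cell in each step. In a CROW PRAM, each cell has an owner, computable in logarithmic space from its address and~$n$, and only the owner may write to it.

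\begin{thm}[\cite{DR}]\label{thm:dr}
A language lies in LogDCFL if and only if it is decided by a CROW PRAM in $O(\log n)$ time.
\end{thm}

In particular, both machines can compute any logarithmic space function in $O(\log n)$ time, by treating the output bits in parallel.

Section~\ref{sec:space}, and no other section, uses the following consequence of OpenAI's price search. A full proof is given by Lu, Xiao and Fang~\cite[Section~3.3]{LXF}. Comin~\cite{Comin} reports a corresponding result of Fearnley.

\begin{thm}\label{thm:fix}
Let $F:[-1,1]^z\to[-1,1]^z$ be nonexpansive in the maximum norm. Given an oracle that evaluates $F$ at dyadic points, a deterministic algorithm finds a dyadic point~$x$ of the cube with $\|F(x)-x\|_\infty\le2^{-p}$. It uses $\poly(z,p)$ bit operations, including those needed to write its queries.
\end{thm}

\section{Exit Games}

In this section we describe how a part of a game is played on its own. Our notion is a recoding of the strategy profiles of~\cite{FL,FS}, which go back to~\cite{Obd}.

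Let $v\in V$, let $S\subseteq V$, and let $R:S\to\nats$ assign a \emph{return priority} to each vertex of~$S$. In the \emph{exit game} $(v,S,R)$ the token starts at~$v$, and play stops as soon as a move enters~$S$. At least one move is made, even if $v\in S$. The \emph{priority} of a finite walk is the largest priority of its vertices, not counting the final one. Even wins a play of priority~$q$ that stops at~$s$ if $\max(q,R(s))$ is even. Infinite plays are decided by the parity condition.

We write $\win_G(v,S,R)$ if Even has a winning strategy, and we omit $G$ when it is clear. For a set~$U$, we write $\win(U,S,R)$ if $\win(u,S,R)$ holds for all $u\in U$. We will use four direct consequences of the definition.

\begin{itemize}
\item By~\eqref{eq:mono}, raising return priorities in the order $\preceq$ preserves a win for Even.

\item Every $\preceq$-upward closed subset of $\{0,\dots,d\}$ has the form $\{q:\max(q,r)\text{ is even}\}$ for some $r\in\{0,\dots,d+1\}$. A larger return priority can be replaced by $d$ or $d+1$, according to its parity. We do this without comment.

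\item If $v\in C$, $C\cap S=\emptyset$, and $N(C)\subseteq S'\subseteq S$, then the games $(v,S,R)$ and $(v,S',R|_{S'})$ are the same.

\item We can \emph{expand the first move}. The value $\win(v,S,R)$ is a disjunction if $v\in V_0$, and a conjunction if $v\in V_1$, with one term for each successor~$u$. If $u\in S$, the term says that $\max(\pri(v),R(u))$ is even. Otherwise it is $\win(u,S,\max(R,\pri(v)))$, where the maximum is taken pointwise.
\end{itemize}

An exit game can be turned back into a parity game. For a nonempty set~$U$ that is disjoint from~$S$, the \emph{closure} $G[U,S,R]$ has a new Odd vertex~$\star$ of priority~$0$, with an edge to every vertex of~$U$. Each $s\in S$ receives priority $R(s)$, and its outgoing edges are replaced by one edge to~$\star$.

\begin{lem}\label{lem:closure}
$\win(U,S,R)$ holds if and only if Even wins $G[U,S,R]$ from~$\star$. Moreover, every exit game is won by one of the players.
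\end{lem}
\begin{proof}
Suppose that $\win(U,S,R)$ holds. After each visit to~$\star$, Even starts a winning strategy for the appropriate exit game. If there is a last visit, then she wins the infinite play that follows it. Otherwise, the play is a concatenation of blocks whose largest priorities are even, and again she wins.

Conversely, let $\sigma$ be a positional strategy that wins from~$\star$, and use it in the exit game $(u,S,R)$. Infinite plays are won by Even. A play of priority~$q$ that stops at~$s$ extends to a closed walk through~$\star$, whose largest priority is $\max(q,R(s))$. This number is therefore even.

If $U=\{v\}$, then $\star$ has only one successor, and the preceding paragraph applies equally to a positional strategy of Odd. By Theorem~\ref{thm:det}, one player wins $(v,S,R)$ whenever $v\notin S$. If $v\in S$, we start from a fresh copy of~$v$ instead.
\end{proof}

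\section{Outline}

\subsection{The algorithms}

Both algorithms are built on the following problem. We are given a small set~$Z$ of vertices, which we call a \emph{skeleton}. We may ask for the values $\win(u,Z,R)$ with $u\in Z$, and we must find the winner of a vertex of~$Z$. If $Z$ is a separator, then the questions concern smaller parts of the graph, and Lemma~\ref{lem:closure} turns them into parity games again.

The earlier parallel algorithms guess a profile for each vertex of~$Z$. We replace these guesses by searches. In Section~\ref{sec:pram} we show that a winning set can be split into two parts that communicate through a single number. One part wants this number to be small, and the other wants it to be large. So it is enough to try the largest value that the first part accepts. That value is unique, which is what an exclusive-write machine needs.

Executed sequentially, this method makes polylogarithmically many recursive calls each time that the graph shrinks by a constant factor. The resulting time is not polynomial. In Section~\ref{sec:space} we therefore use larger skeletons, and show that $\poly(|Z|)\log d$ questions suffice. The priorities are rounded, in favour of Even, to $\poly(|Z|)$ intervals. If this wrongly makes Even the winner, then her strategy points to an interval that contains a priority which matters to Odd, and later roundings are made finer there.

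\subsection{The hardness results}

A cycle with one odd and one even priority compares two numbers of $O(\log n)$ bits. It can do so while passing through only a few vertices of a separator. In Section~\ref{sec:hard} we use this to simulate circuits whose wires carry whole machine words. Every logarithmic time CROW computation unfolds into such a circuit of bounded treewidth.

In a mean-payoff game, the value of a single vertex can have polynomially many bits. In Section~\ref{sec:mpg} we store the entire state of a circuit evaluation in one such value.

\section{Solving Parity Games In Logarithmic Parallel Time}\label{sec:pram}

\subsection{Splitting a winning set}

Let $G$ have priorities in $\{0,\dots,d\}$, and let $R:S\to\{0,\dots,d+1\}$. We begin with the case of a single starting vertex.

\begin{lem}\label{lem:single}
Let $u\notin S$, and extend $R$ to $R'$ by $R'(u)=0$. Then $\win(u,S,R)$ holds if and only if $\win(u,S\cup\{u\},R')$ holds.
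\end{lem}
\begin{proof}
If the first statement holds, take a positional winning strategy in $G[\{u\},S,R]$. A play that returns to~$u$ is a closed walk, and so has even priority. All other plays are won as in Lemma~\ref{lem:closure}. If the second statement holds, Even restarts her strategy at each return to~$u$. Every completed loop has even priority, so she wins whether there are finitely or infinitely many loops.
\end{proof}

Now let $U$ be disjoint from~$S$, let $(A,B)$ be a partition of~$U$ into nonempty sets, and let $g$ be odd with $-1\le g\le d+1$. Define
\[
\alpha(g)=\win(A,S\cup B,R_A)
\qquad\text{and}\qquad
\beta(g)=\win(B,S\cup A,R_B),
\]
where, for $s\in S$, $a\in A$ and $b\in B$,
\begin{align*}
R_A(s)&=\max(R(s),g), & R_A(b)&=\max(0,g),\\
R_B(s)&=R(s), & R_B(a)&=g+1.
\end{align*}
Informally, a passage from $B$ to~$A$ may see odd priorities up to~$g$, and whatever follows must make up for them. Increasing $g$ lowers $R_A$ and raises $R_B$ in the significance order. Hence $\alpha$ is nonincreasing in~$g$, and $\beta$ is nondecreasing.

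The following lemma is in the spirit of progress measures~\cite{Jur00} and register games~\cite{Leh}. What matters for us is that it is an equivalence, with this monotone dependence on one parameter.

\begin{lem}\label{lem:split}
If $|U|\ge2$, then $\win(U,S,R)$ holds if and only if $\alpha(g)\wedge\beta(g)$ holds for some $(A,B)$ and some~$g$.
\end{lem}
\begin{proof}
Suppose that $\alpha(g)$ and $\beta(g)$ hold. Even plays in phases. An $A$-phase starts in~$A$, and follows a strategy given by $\alpha(g)$ until $S\cup B$ is entered. A $B$-phase is defined symmetrically. If some phase is infinite, then Even wins.

An $A$-phase that ends in~$B$ has an even priority larger than~$g$. A $B$-phase that ends in~$A$ has a priority that is even or at most~$g$. So every sequence of such phases has priority $\succeq g$, and its priority is even if it includes an $A$-phase. In particular, Even wins if there are infinitely many phases.

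Suppose that the last phase has priority~$q$ and stops at $s\in S$. Let $e$ be the priority of the preceding phases together, with $e=0$ if there are none. If the last phase is a $B$-phase, then $e$ and $\max(q,R(s))$ are both even. If it is an $A$-phase, then $\max(g,q,R(s))$ is even and $e\succeq g$. In both cases $\max(e,q,R(s))$ is even, in the second case by~\eqref{eq:mono}.

Conversely, suppose that $\win(U,S,R)$ holds. Let $\sigma$ be a positional strategy that wins $G[U,S,R]$ from~$\star$. All walks below are in $G[U,S,R]\restriction\sigma$, and a walk with no edges has priority~$-1$. Say that $U$ is \emph{$g$-connected} if there is a walk of priority at most~$g$ from each of its vertices to each other. It is not $(-1)$-connected. Let $g\le d+1$ be the largest odd number for which $U$ is not $g$-connected.

Choose a vertex of~$U$ that cannot reach all of~$U$ by walks of priority at most~$g$. Let $A$ be the set of vertices of~$U$ that it can reach in this way, and let $B=U\setminus A$. Then every walk from $A$ to~$B$ has priority larger than~$g$.

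No walk between vertices of~$U$ has an odd priority $q>g$. This is clear if $g=d+1$. Otherwise $U$ is $(g+2)$-connected, and such a walk would extend to a closed walk with largest priority~$q$. That is impossible, since $\sigma$ is winning.

We now check that $\sigma$ establishes $\alpha(g)$ and $\beta(g)$. Infinite plays are won by Even, and there are four kinds of finite play. Let $q$ be the priority of the play.
\begin{itemize}
\item If it leads from $A$ to~$B$, then $q$ is even and larger than~$g$.
\item If it leads from $A$ to $s\in S$, then it extends through~$\star$ to a walk into~$B$. So $\max(q,R(s))$ is even and larger than~$g$.
\item If it leads from $B$ to~$A$, then $q$ is even or at most~$g$, so $\max(q,g+1)$ is even.
\item If it leads from $B$ to $s\in S$, then it extends through~$\star$ to a closed walk, so $\max(q,R(s))$ is even.\qedhere
\end{itemize}
\end{proof}

\subsection{Search circuits}

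A \emph{search gate} has Boolean inputs $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$, and outputs $\bigvee_i(\alpha_i\wedge\beta_i)$. It may be used only where $\alpha_1\ge\dots\ge\alpha_m$ and $\beta_1\le\dots\le\beta_m$. Its output is then $\beta_i$ for the last~$i$ with $\alpha_i=1$, and $0$ if there is no such~$i$. A \emph{search circuit} consists of search gates, constants, and binary conjunctions and disjunctions. Each gate is labelled with a level that exceeds the levels of its inputs, and the depth is the largest level.

\begin{lem}\label{lem:skeleton}
Let $v\in Z\subseteq V$ and $|Z|=z$. The winner of~$v$ is computed from the values $\win(u,Z,R)$, for $u\in Z$, by a search circuit of depth $O(z^2)$ and size $d^{O(z)}$. For fixed~$z$, the circuit can be constructed in logarithmic space.
\end{lem}
\begin{proof}
We compute $\win(U,Z\setminus U,R)$ for every nonempty $U\subseteq Z$ and every $R:Z\setminus U\to\{0,\dots,d+1\}$, in order of increasing $|U|$. If $|U|=1$, then this is an input by Lemma~\ref{lem:single}. Otherwise, Lemma~\ref{lem:split} expresses it as a disjunction of at most $2^z$ search gates, whose inputs belong to smaller sets. Each of the $z$ stages has depth $O(z)$.

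Finally, Even wins from~$v$ if and only if $\win(U,Z\setminus U,R)$ holds for some~$U$ with $v\in U\subseteq Z$, where $R$ is constantly $d+1$. Indeed, with these return priorities she loses every play that stops, so the condition is sufficient. For necessity, let $U$ consist of the vertices of~$Z$ that she wins. A winning strategy never visits the others.
\end{proof}

\begin{lem}\label{lem:circuit}
Fix~$k$. Given a game of treewidth at most~$k$ and a vertex~$s$, we can construct in logarithmic space a search circuit, without free inputs and of depth $O(\log n)$, that outputs the winner of~$s$.
\end{lem}
\begin{proof}
Compute a binary decomposition of width $O(k)$ and depth $O(\log n)$, and apply Lemma~\ref{lem:degree}. For a node~$t$, let $S_t$ be the intersection of~$X_t$ with the bag of its parent, with $S_t=\emptyset$ at the root. Let $V_t$ be the union of the bags in the subtree of~$t$, minus~$S_t$. Then $N(V_t)\subseteq S_t$, and $V_t\setminus X_t$ is the union of the sets $V_c$ over the children~$c$ of~$t$.

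We compute $\win_G(v,S_t,R)$ for all $t$, all $v\in V_t$, and all $R:S_t\to\{0,\dots,d+1\}$. By Lemma~\ref{lem:closure}, this is the winner of~$\star$ in $\Gamma=G[\{v\},S_t,R]$. We apply Lemma~\ref{lem:skeleton} to~$\Gamma$, with $Z=X_t\cup\{\star\}$ and with $d+2$ in place of~$d$.

To obtain an input $\win_\Gamma(u,Z,R')$ of that circuit, expand the first move. There are $O(k)$ successors. A successor in~$Z$ gives a constant. Any other successor~$u'$ lies in~$V_c$ for a child~$c$ of~$t$. The games $G$ and~$\Gamma$ agree on~$V_c$, this set is disjoint from~$Z$, and $N(V_c)\subseteq S_c\subseteq Z$. So the term for~$u'$ has the form $\win_G(u',S_c,R'')$, and it has been computed at~$c$.

Each level of the tree adds $O(k^2)$ to the depth. A gate is named by $O(k)$ numbers of $O(\log n)$ bits, from which its level and its inputs can be computed in logarithmic space. The required output is the value for~$s$ at the root.
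\end{proof}

\subsection{Implementation on a PRAM}

\begin{thm}\label{thm:pram}
For every fixed~$k$, parity games of treewidth at most~$k$ can be solved in $O(\log n)$ time on a CREW PRAM, and in $O(\log n\log\log n)$ time on a CROW PRAM. For $k\ge3$, every CREW PRAM needs $\Omega(\log n)$ time.
\end{thm}
\begin{proof}
Construct the circuit of Lemma~\ref{lem:circuit} in $O(\log n)$ time, and evaluate it level by level. Only the search gates need an argument.

On a CREW PRAM, the output cell initially holds~$0$. Processor~$i$ tests whether $\alpha_i=1$ and $\alpha_{i+1}=0$, where $\alpha_{m+1}=0$, and if so writes $\beta_i$ to that cell. At most one processor writes, and the time is constant.

On a CROW PRAM, consider binary search for the last~$i$ with $\alpha_i=1$. It follows a path in a fixed tree of depth $O(\log n)$. Give each node of this tree a processor, which reads the bit tested there and stores a pointer to the child that the search would take. Leaves point to themselves. After $O(\log\log n)$ rounds of pointer jumping, the root points to the result. Each processor writes only to its own cell.

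For the lower bound, take a directed cycle whose $i$th vertex has priority $1+x_i$, where $x_i\in\{0,1\}$. Even wins if and only if some $x_i$ is~$1$. This disjunction needs logarithmic time on a CREW PRAM~\cite{CDR}.
\end{proof}

\section{Parity Games With Bounded Treewidth Are In SC}\label{sec:space}

For the next two subsections, fix a game with priorities in $\{0,\dots,d\}$, a skeleton~$Z$ of size~$z$, and a vertex $v\in Z$. A \emph{query} asks for a value $\win(u,Z,R)$ with $u\in Z$. A \emph{segment} is a play of such an exit game.

\subsection{Rounding the priorities}

Let $I_1<\dots<I_c$ be a partition of $\{0,\dots,d\}$ into intervals. As in the reduction to mean-payoff games~\cite{Jur98}, we use exponentially growing weights. For $q\in I_j$, let
\[
w(q)=\begin{cases}(z+1)^{2j}&\text{if $q$ is even,}\\-(z+1)^{2j-1}&\text{if $q$ is odd.}\end{cases}
\]
The function $w$ is nondecreasing with respect to~$\preceq$. Comparing the dominant term with the others gives the following property.
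\begin{itemize}
\item[(W)] Take a nonempty list of at most $z$ priorities, and let $I_j$ be the highest interval that it meets. If the list has an even member in~$I_j$, then its total weight is at least~$1$. Otherwise its total weight is at most~$-1$.
\end{itemize}

Suppose that Odd wins from~$v$, and fix a positional winning strategy~$\tau$. For $u,u'\in Z$, let $o(u,u')$ be the $\preceq$-greatest priority of a segment from $u$ to~$u'$ that is consistent with~$\tau$, if there is such a segment. We call these priorities \emph{critical}. There are at most $z^2$ of them, they do not depend on the partition, and they are used only in the analysis.

The next lemma shows that a false certificate for Even must meet the true certificate for Odd. This form of argument goes back to Aho, Ullman and Yannakakis~\cite{AUY}.

\begin{lem}\label{lem:round}
There is a procedure that, given the partition, makes $\poly(z,c)$ queries and either reports correctly that Odd wins from~$v$, or marks at most $z^2$ intervals, none of which is a singleton. In the second case, if Odd wins from~$v$, then a marked interval contains a critical priority. The procedure uses $\poly(z,c,\log d)$ time and $\poly(z,c)\log d$ space.
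\end{lem}
\begin{proof}
Let $M=(z+1)^{2c}+2$, and let $L$ be the least power of two with $L\ge(z+1)M$. Given $x\in[0,L]^Z$, say that Even \emph{secures} a number~$\lambda$ at~$u$ if she can force the segment from~$u$ either to be infinite and won by her, or to stop at some~$u'$ with a priority~$q$ such that
\[
w(q)+x_{u'}\ge\lambda.
\]
For each~$u'$, the priorities that satisfy this inequality form a $\preceq$-upward closed set. So one query decides whether she secures~$\lambda$.

Let $F_u(x)$ be the largest $\lambda\in[0,L]$ that she secures at~$u$, or $0$ if there is none. It suffices to test $L$ and the at most $2cz$ numbers $w(q)+x_{u'}$, so $F$ can be evaluated exactly with $O(cz^2)$ queries. A strategy that secures $\lambda$ for~$x$ secures $\lambda-\|x-x'\|_\infty$ for~$x'$. Hence $F$ is nonexpansive. Rescaling the cube and applying Theorem~\ref{thm:fix}, we find an~$x$ with
\[
\|F(x)-x\|_\infty\le\eta,\qquad\text{where }\eta=\frac1{4z}.
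\]
The precision required is $\poly(z,c)$ bits.

One of the open intervals $(aM,(a+1)M)$, for $0\le a\le z$, contains no coordinate of~$x$. Call a vertex of~$Z$ \emph{low} if its coordinate is below this interval, and \emph{high} otherwise.

Suppose that $v$ is low. At a low vertex~$u$ we have $F_u(x)<x_u+2\eta\le L$, so Even does not secure $x_u+2\eta$. By Lemma~\ref{lem:closure}, Odd can force the segment to be infinite and won by him, or to satisfy
\begin{equation}\label{eq:low}
w(q)+x_{u'}<x_u+2\eta.
\end{equation}
Since $|w(q)|\le M-2$, the vertex $u'$ is again low, and Odd can continue in this way.

Consider a resulting play with infinitely many segments. The triples $(u,q,u')$ that occur infinitely often form a strongly connected multigraph. A triple with the largest~$q$ lies on a simple cycle of this multigraph, which has at most $z$ edges. Summing~\eqref{eq:low} shows that the weight of this cycle is less than $1/2$. By~(W), its largest priority~$q$ is odd. So Odd wins from~$v$, and we report this.

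Now suppose that $v$ is high. At a high vertex~$u$ we have $F_u(x)\ge x_u-\eta>0$. So Even can force the segment to be infinite and won by her, or to satisfy
\begin{equation}\label{eq:high}
w(q)+x_{u'}\ge x_u-\eta,
\end{equation}
and then $u'$ is again high. For each pair $(u,u')$ of high vertices, let $e(u,u')$ be the $\preceq$-least $q\in\{0,\dots,d\}$ that satisfies~\eqref{eq:high}, if there is one. We mark the interval containing it, unless that interval is a singleton.

Assume that Odd wins from~$v$, and let Even use these strategies against~$\tau$. No segment is infinite, because Even would then win. So the play contains a cycle of $r\le z$ segments. Let $q_i$ be the priority of the $i$th segment, and let $e_i$ and $o_i$ be the values of $e$ and~$o$ at its pair of endpoints. Then
\[
e_i\preceq q_i\preceq o_i.
\]
Summing~\eqref{eq:high} gives $\sum_i w(e_i)\ge-1/4$. By~(W), the highest interval~$I$ met by $e_1,\dots,e_r$ contains an even member~$e_h$.

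The segments that attain $o_1,\dots,o_r$ form a closed walk that is reachable from~$v$ in $G\restriction\tau$. So the largest of these numbers, say~$o_l$, is odd. Since $e_h\preceq o_h$, the number $o_h$ is even and at least~$e_h$. Since $e_l\preceq o_l$, the number $e_l$ is odd and at least~$o_l$. Therefore
\[
e_h\le o_h<o_l\le e_l.
\]
As $e_h\in I$, and $e_l$ does not lie above~$I$, all of these numbers lie in~$I$. So $I$ is not a singleton, it is marked, and it contains the critical priority~$o_l$.

The resource bounds follow from Theorem~\ref{thm:fix}. Apart from numbers of $\poly(z,c)$ bits, we store only the endpoints of the intervals and the current query.
\end{proof}

\subsection{Choosing the intervals}

We choose the partitions by Clarkson's reweighting method~\cite{Clarkson}.

\begin{lem}\label{lem:queries}
The winner of~$v$ can be found with $\poly(z)\log d$ queries, in $\poly(z,\log d)$ time and $\poly(z)\log^2d$ space. While a query is being answered, only $\poly(z)\log d$ bits are in use.
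\end{lem}
\begin{proof}
Give each number in $\{0,\dots,d\}$ a mass, initially~$1$, and let $\Omega$ denote the current total mass. We perform $T=4z^2\lceil\log_2(d+1)\rceil$ rounds.

In each round, we form intervals greedily from left to right. An interval takes one number, and is then extended for as long as its mass stays at most $\Omega/(2z^4)$. Two consecutive intervals have more than this mass together, so $c\le4z^4+1$. We apply Lemma~\ref{lem:round}. If it reports that Odd wins, we stop. Otherwise we double the mass of every number in a marked interval. If all $T$ rounds are completed, we report that Even wins.

The marked intervals are not singletons, so their total mass is at most $\Omega/(2z^2)$. After $T$ rounds we therefore have $\Omega\le(d+1)\exp(T/(2z^2))$. If Odd wins, then each completed round doubles the mass of a critical priority. After $T$ rounds, one of them would have mass at least $2^{T/z^2}$. This would give
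\[
\bigl(16\exp(-2)\bigr)^{\lceil\log_2(d+1)\rceil}\le d+1,
\]
which is false because $16\exp(-2)>2$. So the answer is correct.

During a round we keep the current partition, the memory of Lemma~\ref{lem:round}, and one string of $O(z^4)$ bits for each earlier round, which records the positions of its marked intervals. This is $\poly(z)\log d$ bits in total.

To obtain the next partition, we replay the earlier doublings from these strings, which requires no queries. The mass function is piecewise constant with $O(z^2T)$ pieces, and all masses are $d^{O(1)}$ by the bound on~$\Omega$. So the replay takes $\poly(z,\log d)$ time and $\poly(z)\log^2d$ space. This space is released before the next query.
\end{proof}

\subsection{Implementation on a Turing machine}

\begin{lem}\label{lem:separator}
Given a decomposition of width~$k$, sets $S,C\subseteq V$, and $K\ge2$, we can find a union~$Y$ of at most $4K+1$ bags such that each component of $G-Y$ contains at most $|S|/2$ vertices of~$S$ and at most $|C|/K$ vertices of~$C$. This takes polynomial time and $O(Kk\log n)$ space.
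\end{lem}
\begin{proof}
Start with a bag that halves~$S$. While some component~$D$ of $G-Y$ has $|D\cap C|>|C|/K$, add a bag that halves $D\cap C$. We find these bags by trying all of them, using logarithmic space undirected connectivity~\cite{Reingold}.

Any two of the sets $D\cap C$ are disjoint, unless the later one is contained in the earlier one and has at most half its size. So fewer than $2^{j+1}$ of them have a size in $(|C|/2^{j+1},|C|/2^j]$. Summing over the $j$ with $2^j<K$ gives fewer than $4K$ sets.
\end{proof}

\begin{thm}\label{thm:space}
For every $\varepsilon\in(0,1)$, there is an algorithm that, given a parity game, a vertex~$s$, and a tree decomposition of width~$k$, finds the winner of~$s$ in $n^{O(1/\varepsilon)}$ time and $k^{O(1)}\log^{2+\varepsilon}n$ space. If $k$ is fixed, then the decomposition need not be given.
\end{thm}
\begin{proof}
For fixed~$k$, a decomposition can be computed in logarithmic space. We root the decomposition, make it binary by duplicating bags, and apply Lemma~\ref{lem:degree}. These steps use logarithmic space, and their output is recomputed whenever it is needed. After multiplying $k$ by four, both the width and the out-degree are at most~$k$.

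Let $K=\max(2,k,\lceil\log^\gamma n\rceil)$, where $\gamma>0$ is chosen below, and let $b=2(4K+1)k$. We compute $\win_G(v,S,R)$ recursively. In every call, $v$ lies in a component~$C$ of $G-S$, and we have $S=N(C)$ and $|S|\le b$. The first call has $v=s$ and $S=\emptyset$. The set $C$ is not stored, since membership in it is a connectivity test.

A call finds the set~$Y$ of Lemma~\ref{lem:separator}. It then applies Lemma~\ref{lem:queries} to the vertex~$\star$ of $\Gamma=G[\{v\},S,R]$, with the skeleton
\[
Z=S\cup(Y\cap C)\cup\{\star\},
\]
which has size $O(Kk)$. By Lemma~\ref{lem:closure}, this gives the required value.

We answer a query by expanding the first move. There are at most $k$ successors, and those in~$Z$ give constants. Any other successor~$u'$ lies in a component $C'\subseteq C$ of $G-(S\cup Y)$, and $N(C')\subseteq Z$. Its term has the form $\win_G(u',N(C'),R')$, and we obtain it from a recursive call. Since $C'$ is contained in one component of $G-Y$, we have
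\[
|C'|\le|C|/K
\qquad\text{and}\qquad
|N(C')|\le|Y|+|S|/2\le b.
\]

The recursion therefore has depth at most $\log_Kn$. Each call does a polynomial amount of work of its own, and makes $\poly(Kk)\log n\le K^{O(1/\gamma)}$ recursive calls. The total time is $n^{O(1/\gamma)}$.

Each of the $O(\log n)$ suspended calls holds $\poly(Kk)\log n$ bits, and the active call uses $\poly(Kk)\log^2n$ bits. The total space is $k^{O(1)}\log^{2+O(\gamma)}n$. We take $\gamma$ to be a sufficiently small constant multiple of~$\varepsilon$.
\end{proof}

\section{Parity Games With Bounded Treewidth Are LogDCFL-Hard}\label{sec:hard}

\subsection{Circuits with large alphabets}

A \emph{table circuit} over $Q=\{0,\dots,N-1\}$ is an acyclic circuit whose gates take values in~$Q$. Each gate has at most two inputs and is given by an explicit table. A \emph{row} of the table lists a value for each input and the resulting output. The circuit \emph{accepts} if the value of its output gate lies in a given subset of~$Q$. The \emph{true row} of a gate is the one that lists the actual values of its inputs.

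The following unfolding is the recursive simulation of CROW machines from~\cite{DR}, written as a circuit.

\begin{lem}\label{lem:table}
Every language in LogDCFL reduces to acceptance of table circuits with the following properties. Every gate has a directed path to the output gate, the output gate has an input, and there is a tree decomposition of width~$3$ in which each gate lies in a bag together with all of its inputs.
\end{lem}
\begin{proof}
Take the machine given by Theorem~\ref{thm:dr}, and regard each processor and each memory cell as an \emph{agent}. The state of an agent consists of its name, a phase counter, and a constant number of words. So states and names can be encoded in a set~$Q$ of polynomial size.

One step of the machine can be divided into a constant number of phases, in each of which every agent reads the state of one agent. First the processors read the cells that they need, and record what they intend to write and where. Then each cell reads its owner and updates itself. Hence there are logarithmic space computable tables $\init,\addr:Q\to Q$ and $\delta:Q^2\to Q$ such that the state of agent~$a$ after $t$ phases satisfies
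\[
s_0(a)=\init(a),\qquad
s_{t+1}(a)=\delta\bigl(s_t(a),\,s_t(\addr(s_t(a)))\bigr).
\]
The answer can be read from $s_T(a_0)$, for a fixed agent~$a_0$ and $T=O(\log n)$.

For an existing gate~$a$, we define a circuit $C_t(a)$ whose last gate~$o$ applies $s_t$ to the value of~$a$. The circuit $C_0(a)$ is the single gate $o=\init(a)$. The circuit $C_{t+1}(a)$ consists of
\[
p=C_t(a),\qquad b=\addr(p),\qquad q=C_t(b),\qquad o=\delta(p,q),
\]
with two separate copies of~$C_t$.

By induction, $a$ and the gates of $C_t(a)$ have a decomposition of the required kind whose root bag contains $a$ and~$o$. For the inductive step, take the path of bags $\{a,p,o\}$, $\{p,q,o\}$, $\{p,b,q\}$, rooted at the first. Attach the decomposition of the first copy to the first bag, and that of the second copy to the last bag.

We output $C_T$ applied to a constant gate with value~$a_0$. It has $O(2^T)$ gates, which are named by their positions in the recursion, so it can be produced in logarithmic space.
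\end{proof}

\subsection{The game}

Number the gates of such a circuit $1,\dots,m$, so that each gate comes after its inputs and $m$ is the output. For a gate~$i$ and a value $x\in Q$, define
\[
\ell(i,+,x)=2\bigl((m-i)N+x\bigr),\qquad
\ell(i,-,x)=2\bigl((m-i)N+N-1-x\bigr).
\]
The numbers $\ell(i,\pm,x)+1$ and $\ell(i,\pm,x)+2$ form the \emph{band} of gate~$i$. The bands are disjoint, and earlier gates have higher bands.

Each gate~$i$ has two Even vertices $i^+$ and~$i^-$. If $i<m$, then it also has an Odd vertex~$\hat\imath$, with edges to $j^+$ and $j^-$ for every gate~$j$ that has $i$ as an input. At $i^s$, Even chooses a row~$\rho$ of the table of~$i$, and moves to an Odd vertex $(i,s,\rho)$. Let $x$ be the output listed in~$\rho$. Odd then has the following options.
\begin{itemize}
\item For an input~$h$ of~$i$, which has the value~$y$ in~$\rho$, and for either sign~$s'$, he can \emph{challenge}. The token moves to~$h^{s'}$ through a new vertex of priority $\ell(h,s',y)+1$.
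\item If $i<m$, he can \emph{return}. The token moves to~$\hat\imath$ through a new vertex of priority $\ell(i,s,x)+2$.
\item If $i=m$ and $x$ is not accepting, he can move to a new vertex of priority~$1$ whose only edge is a loop.
\end{itemize}
All other priorities are~$0$.

\begin{lem}\label{lem:game}
Even wins from $m^+$ if and only if the circuit accepts.
\end{lem}
\begin{proof}
Suppose that the circuit accepts, and let Even always choose the true row. No loop is reached. In a resulting play, let $h$ be the earliest gate for which $h^+$ or $h^-$ is visited infinitely often. From some point on, no priority lies above the band of~$h$, and Odd returns after every visit to $h^\pm$, because a challenge would lead to an earlier gate. So the band of~$h$ occurs infinitely often. An odd priority in this band belongs to a challenge with the true value of~$h$, and it is followed by a return whose priority is larger by one. Hence Even wins.

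Conversely, let $\sigma$ be a positional strategy that wins from~$m^+$. By making challenges, Odd can reach every vertex $h^{s'}$ with $h<m$. We show by induction on~$i$ that $\sigma$ chooses the true row at each reachable vertex~$i^s$.

Let $h$ be an input of~$i$, let $x$ be its true value, and let $y$ be its value in the row chosen at~$i^s$. For either sign~$s'$, Odd can challenge $h^{s'}$, return, and move from $\hat h$ back to~$i^s$. By the inductive hypothesis, the nonzero priorities on this cycle are
\[
\ell(h,s',y)+1\qquad\text{and}\qquad\ell(h,s',x)+2.
\]
The larger one must be even, so $\ell(h,s',y)\le\ell(h,s',x)$. The two signs give $y\le x$ and $y\ge x$, which completes the induction.

In particular, $\sigma$ chooses the true row at~$m^+$. Its output is accepting, since otherwise Odd could move to a loop of priority~$1$.
\end{proof}

\begin{thm}\label{thm:hard}
Solving parity games of treewidth at most~$9$ is LogDCFL-hard.
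\end{thm}
\begin{proof}
The game can be constructed in logarithmic space, so by Lemmas~\ref{lem:table} and~\ref{lem:game} it remains to bound its treewidth. In the decomposition of the circuit, replace each gate~$i$ by $i^+$, $i^-$, and $\hat\imath$ if it exists. This gives bags of size at most~$9$, which cover the edges leaving the vertices~$\hat\imath$.

For each vertex $(i,s,\rho)$, attach a new bag to a bag that contained $i$ and its inputs. It consists of $(i,s,\rho)$, $i^s$, $\hat\imath$, and the vertices $h^\pm$ for the inputs~$h$ of~$i$, so its size is at most~$7$. Each remaining vertex has at most two neighbours, which lie in one such bag, so we can attach a bag of size at most~$3$ for it.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:classes}
Fix $k\ge9$, and consider the problem of solving parity games of treewidth at most~$k$.
\begin{enumerate}
\item If it lies in L, or in NL, then so does every problem in LogDCFL.
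\item If it is NL-hard, then $\mathrm{NL}\subseteq\mathrm{SC}$.
\item For every $c\ge1$, it can be solved in $\log^{c+o(1)}n$ space if and only if every problem in LogDCFL can.
\end{enumerate}
\end{cor}
\begin{proof}
The first item, and the forward direction of the third, follow from Theorem~\ref{thm:hard}. The second item follows from Theorem~\ref{thm:space}. For the remaining direction, pad each game to length $n'=n^{\lceil\log\log n\rceil}$. By Theorems~\ref{thm:pram} and~\ref{thm:dr}, the padded problem lies in LogDCFL, and $\log n'=\log^{1+o(1)}n$.
\end{proof}

For polylogarithmic width we obtain an exact characterization.

\begin{cor}\label{cor:sc}
A language lies in SC if and only if it reduces to parity games that are given with tree decompositions of width $\log^{O(1)}n$.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:space}. For the other, a language in SC has uniform layered circuits of polynomial size and polylogarithmic width~\cite{Pip}. Substitute the input, and remove negations by computing each gate together with its complement. Give the disjunctions to Even and the conjunctions to Odd, direct the edges from gates to their inputs, and turn the constants into loops of the appropriate parity. Pairs of consecutive layers form the bags.
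\end{proof}

\section{Mean-Payoff Games With Bounded Pathwidth Are P-Hard}\label{sec:mpg}

In a \emph{mean-payoff game}, the edges carry integer weights written in binary, and the players are Max and Min. We ask whether Max can make the limit inferior of the average weight nonnegative. A \emph{simple stochastic game} has Max vertices, Min vertices, fair coins, a winning sink, and a losing sink. We ask whether Max can reach the winning sink with probability greater than~$1/2$.

We reduce from the P-complete problem of evaluating a circuit in which each gate is the NOR of at most two distinct earlier gates~\cite{GHR}. A gate without inputs is true. As in the work of Karloff and Ruzzo on the iterated mod problem~\cite{KR}, we keep the state of the evaluation in the digits of one number.

Let the gates be $1,\dots,m$, and add a dummy gate $m+1$ whose only input is the output gate~$m$. Let $b_j=8^{m+1-j}$. For $0\le i\le m$, define
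\[
x_i=\sum_{j>i}b_j\cdot\bigl|\{h\le i: h\text{ is a true input of }j\}\bigr|.
\]
Then $x_0=0$, and $x_m\in\{0,1\}$ is the value of the circuit. Let $c_{i,0}$ be the sum of the $b_j$ over the gates~$j$ that have $i$ as an input, and let $c_{i,1}=c_{i,2}=0$.

\begin{lem}\label{lem:fold}
For $1\le i\le m$, we have $x_i=\min_{t\in\{0,1,2\}}\bigl(|x_{i-1}-tb_i|+c_{i,t}\bigr)$.
\end{lem}
\begin{proof}
Let $t^*$ be the number of true inputs of gate~$i$. Then $x_{i-1}=t^*b_i+r$ and $x_i=r+c_{i,t^*}$, where $0\le r\le x_i\le2\sum_{j>i}b_j<2b_i/7$. The term for $t^*$ equals~$x_i$. Each other term is at least $b_i-r>5b_i/7$.
\end{proof}

\begin{thm}\label{thm:mpg}
Mean-payoff games of pathwidth at most~$6$ are P-hard, and so are acyclic simple stochastic games of pathwidth at most~$10$.
\end{thm}
\begin{proof}
We first build an acyclic game in which the payoff is the total weight. It has terminals $p_0$ and~$n_0$, and for $1\le i\le m$ it has a Min vertex~$p_i$ and a Max vertex~$n_i$. For each $t\in\{0,1,2\}$, there is an edge of weight $c_{i,t}$ from $p_i$ to a Max vertex $p_{i,t}$, and an edge of weight $-c_{i,t}$ from $n_i$ to a Min vertex $n_{i,t}$. Both $p_{i,t}$ and $n_{i,t}$ have an edge of weight $-tb_i$ to $p_{i-1}$, and an edge of weight $tb_i$ to $n_{i-1}$. By induction and Lemma~\ref{lem:fold}, the values of $p_i$ and $n_i$ are $x_i$ and $-x_i$.

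This game has a path decomposition of width~$5$. Each bag consists of $p_i,n_i,p_{i-1},n_{i-1}$ and one of the six vertices between them.

To obtain a mean-payoff game, add edges of weight $-1$ from the terminals to~$p_m$, and add $p_m$ to every bag. Every lap has $2m+1$ edges, so the value at~$p_m$ is $(x_m-1)/(2m+1)$. This is nonnegative if and only if the circuit is true.

To obtain a stochastic game, return to the acyclic game. All paths from a vertex~$u$ to a terminal have the same length $h(u)$. Let $M=4\cdot8^m$. Replace each terminal by a coin that leads to the two sinks. Replace each edge $(u,u')$ of weight~$w$ by a coin that leads either to~$u'$, or to a gadget that reaches the winning sink with probability
\[
\frac12+\frac{w}{2^{h(u')}M}.
\]
Since $|w|\le M/2$, this is a dyadic number in $[0,1]$ with $O(m)$ bits. The gadget is a path of coins with edges to the sinks, as dictated by its binary expansion.

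By induction on $h(u)$, a vertex~$u$ that had value~$y$ now has value $1/2+y/(2^{h(u)}M)$. So the value of~$p_m$ exceeds $1/2$ if and only if the circuit is true. To accommodate the gadgets one at a time, each bag needs the two sinks, the coin that replaces the current edge, and two consecutive coins of its gadget. All of the constructions use logarithmic space.
\end{proof}

\section{Conclusion}

Parity games of bounded treewidth take $\Theta(\log n)$ time on an exclusive-write machine. They can be solved in polynomial time with $O(\log^{2+\varepsilon}n)$ space, and they are LogDCFL-hard. Their quantitative generalisations are P-hard on the same graphs.

The main question that we leave open is whether the problem is LogDCFL-complete. The extra factor in Theorem~\ref{thm:pram} arises only because the binary searches on successive levels of the circuit are performed one after another. It would be enough to overlap them.

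Our hardness proof also relies on the branching of the decomposition. We do not know whether parity games of bounded pathwidth can be solved in logarithmic space.

\end{document}
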